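# Sharp Threshold for Spreading in an Integrable Many–Body System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two clouds of $N$ particles, coupled by Gaussian random springs, are pulled apart and released. Simulations have shown that their collective oscillation spreads into the other modes only for finely tuned interactions. We determine the onset exactly for large $N$. In terms of a dimensionless detuning $\delta$, it lies at $\delta^2=\log N+\log\log N+O(1)$, and we obtain the crossover function. We also derive the line shape, the lifetime and the number of participating modes. The limiting line shape is never Gaussian, and the collective mode can survive without being isolated from the spectrum.

## I. Introduction

Since the numerical experiment of Fermi, Pasta and Ulam [1], it has been known that energy placed in one mode of a many–body system need not flow into the others. Nuclear physics supplies the opposite experience. In the Giant Dipole Resonance, protons and neutrons swing against each other, and the strength of this motion is shared among a great many eigenstates [2]. Such sharing within a closed system is called spreading. Hämmerling, Gutkin and Guhr [3,4] showed, for two coupled clouds of particles, that it does not require chaos.

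Freese, Gutkin and Guhr [5] simulated this model with random spring constants. They saw spreading only in a narrow range of the coupling between the clouds. They attributed its absence elsewhere to the isolation of the collective eigenfrequency, and they described the decay by a fitted Gaussian. To our knowledge, neither the range nor the decay law has been derived.

Several neighboring problems are understood. In doorway models, a special state is coupled to a background whose statistics are postulated. Kohler, Sommers and Åberg [6] computed its survival probability exactly; see also Refs. [7,8] for the emergence of exponential decay. Random spring networks lead to random Laplacians, for which the level density [9], the bulk statistics [10] and the extreme eigenvalues [11,12] are known.

Closest to our problem is the work of Aizenman, Shamis and Warzel [13] on a diagonal Gaussian matrix plus a multiple of the projector onto the flat vector. They found that this vector remains almost an eigenvector until its energy falls to $1/\sqrt2$ of the spectral edge. The leading constant in our threshold thus has a precedent there. Their analysis rests on an explicit secular equation. None is available for the two clouds, because the springs add a full random matrix that is as strong as the diagonal and correlated with it.

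Here we solve the large–$N$ problem for the harmonic Hamiltonian of Ref. [5] at every detuning. We locate the threshold down to the constant term and show that a Poisson doorway model emerges there from the microscopic interactions. We also obtain the decay law throughout the spreading range.

Section II defines the model and Sec. III states the results. We separate the collective mode from its background in Sec. IV, give the proofs in Sec. V and conclude in Sec. VI.

## II. Setup of the Model

We introduce the ensemble in Sec. II A and the observables in Sec. II B. All limits are for $N\to\infty$. The symbols $O_P$ and $o_P$ denote orders in probability, and $c,C$ are positive constants.

### A. Hamiltonian and Ensemble

For unit masses, the integrable Hamiltonian of Ref. [5] is

$$
H=\sum_{l=1}^2\Big[\frac12\sum_i (p_i^{(l)})^2+\sum_{i\ne j}V_{ij}(x_i^{(l)}-x_j^{(l)})^2\Big]+\kappa\sum_{i,j}K_{ij}(x_i^{(1)}-x_j^{(2)})^2 .
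$$

The $N\times N$ matrices $V,K$ are symmetric, with otherwise independent Gaussian entries. The means are $\bar V,\bar K>0$, and the off–diagonal variances are $\sigma_V^2\ge0$ and $\sigma_K^2>0$. The variances are doubled on the diagonal, as happens when a Gaussian matrix is symmetrized. The coupling $\kappa$ may depend on $N$ but stays in a compact subset of $(0,\infty)$.

The vector $y=(x^{(1)}-x^{(2)})/2$ obeys the closed equation

$$
\ddot y=-2Ay,\qquad (Ay)_i=\sum_j\big[2V_{ij}(y_i-y_j)+\kappa K_{ij}(y_i+y_j)\big].
$$

Put $e=N^{-1/2}(1,\dots,1)^T$, $b=\kappa\bar K+2\bar V$, $\sigma^2=\kappa^2\sigma_K^2+4\sigma_V^2$ and

$$
\delta=\frac{\sqrt N(\kappa\bar K-2\bar V)}{\sigma},\qquad \alpha=\frac{2\kappa^2\sigma_K^2}{\sigma^2},\qquad \beta=\sqrt{\alpha(2-\alpha)} .
$$

The detuning $\delta$ vanishes at $\kappa_c=2\bar V/\bar K$, and $c\le\alpha\le2$. Let $\sigma X$ and $\sigma Y$ be the centered parts of $\kappa K+2V$ and $\kappa K-2V$. Then

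$$
A=Nb+\sigma\sqrt N\,B,\qquad B=\operatorname{diag}(Xe)+\frac{Y}{\sqrt N}+\delta\,ee^T. \tag{1}
$$

Both $X$ and $Y$ belong to the Gaussian Orthogonal Ensemble (GOE) with unit off–diagonal variance. Their correlation coefficient is $\alpha-1$.

The mean of $A$ has the eigenvalues $Nb$ and $2N\kappa\bar K$, and $\|B-\delta ee^T\|=O_P(\sqrt{\log N})$. Hence $A$ is positive definite with probability tending to one. An eigenvalue $E$ of $B$ corresponds to the frequency $\Omega(E)=(2Nb+2\sigma\sqrt NE)^{1/2}$. Uniformly for $|E|\le\log N$,

$$
\Omega'(E)=\gamma+o(1),\qquad \gamma=\sigma/\sqrt{2b}. \tag{2}
$$

### B. Collective Coordinate and Initial Conditions

The collective coordinate $\Xi=2e^Ty/\sqrt N$ is the separation of the two centers of mass. Let $E_n$ and $\psi_n$ be the eigenvalues and normalized eigenvectors of $B$. We define the weights, the strength function and the inverse participation ratio by

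$$
w_n=(e^T\psi_n)^2,\qquad \nu_N(J)=\sum_{E_n\in J}w_n,\qquad I_N=\sum_n w_n^2 .
$$

As in Ref. [5], the clouds start at rest from mirrored positions. The $y_i(0)$ are uniform in $[r-\Delta r,r+\Delta r]$ with $r>0$, and independent of each other and of the springs. Given a positive definite $A$, their fluctuations contribute to $\Xi(t)/2r$ a term of variance at most $(\Delta r)^2/(3r^2N)$, because $\|\cos(\sqrt{2A}\,t)e\|\le1$. Therefore

$$
\frac{\Xi(t)}{\Xi(0)}=\int\cos(\Omega(E)t)\,d\nu_N(E)+O_P(N^{-1/2}), \tag{3}
$$

both at any deterministic time and in the root mean square over all times. The spectrum of $B$ is almost surely simple (Sec. IV A), so the infinite–time average satisfies

$$
\big(2\,\overline{\Xi^2}\big)^{1/2}/\,\Xi(0)=\sqrt{I_N}+O_P(N^{-1/2}).
$$

Thus $I_N\to0$ means complete spreading, and $I_N\to1$ means that the oscillation persists.

## III. Onset of Spreading

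We give the threshold in Sec. III A, the decay laws in Sec. III B and the scaling with $N$ in Sec. III C. The standard Gaussian density is denoted $\varphi$.

### A. Threshold

Define

$$
\Lambda=\alpha e^{1-2\alpha}\sqrt{N(1+\delta^2)}\,\varphi(\delta),\qquad
\mathcal I(\Lambda)=1-\pi\Lambda\, e^{\pi\Lambda^2}\operatorname{erfc}(\sqrt\pi\Lambda).
$$

The function $\mathcal I$ decreases from $\mathcal I(0)=1$ to $\mathcal I(\infty)=0$.

**Theorem 1.** *For every sequence of couplings, $\mathbb E I_N-\mathcal I(\Lambda)\to0$. In particular, with convergence in probability,*

$$
\begin{aligned}
I_N\to0&\iff\delta^2-\log N-\log\log N\to-\infty,\\
I_N\to1&\iff\delta^2-\log N-\log\log N\to+\infty .
\end{aligned}
$$

In the original parameters, the onset lies at

$$
\Big(\frac{\kappa}{\kappa_c}-1\Big)^2=\Big(\frac{\sigma_K^2}{\bar K^2}+\frac{\sigma_V^2}{\bar V^2}\Big)\frac{\log N+\log\log N+O(1)}{N}.
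$$

Up to a rescaling of its argument, $\mathcal I$ is the function found in Ref. [6] for a postulated Poisson background. Theorem 1 shows that it governs the two clouds, and it identifies the argument.

For orientation, take $N=500$ and the relative standard deviations $0.48/2$ and $0.63/4$ from Table I of Ref. [5] as $\sigma_K/\bar K$ and $\sigma_V/\bar V$. Then $\alpha\approx1.4$, and $\mathcal I=1/2$ at $|\delta|\approx2.5$, that is, at $|\kappa/\kappa_c-1|\approx0.03$. This is the scale of about 3% reported there. The comparison is only indicative, since we have no error bound at $N=500$.

### B. Line Shape and Decay

On the closed upper half plane, with boundary values taken from above, define

$$
s(\omega)=\int\frac{\varphi(x)\,dx}{x-\omega},\qquad q=-\frac1s-\omega,\qquad T=\alpha^2q+\beta^2s,\qquad \Phi=\omega-s+T .
$$

We use the following fact [14,15]. If $m$ is the Stieltjes transform of a finite positive measure, then for each $z\in\mathbb C_+$ the equation $\omega-m(\omega)=z$ has a unique solution in $\mathbb C_+$, analytic in $z$. For $m=s$ we call it $\omega(z)$.

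For large $|\delta|$, let $x_*$ be the large real solution of $\operatorname{Re}\Phi(x_*)=\delta$, and put

$$
E_*=x_*-\operatorname{Re}s(x_*)=\delta+\frac{2\alpha}\delta+O(|\delta|^{-3}),\qquad
\Gamma=\pi\alpha^2e^{1-2\alpha}\delta^2\varphi(\delta),\qquad g=\frac{\alpha|\delta|}{\sqrt N}.
$$

We write $\nu_N^{\ell}$ for the image of $\nu_N$ under $E\mapsto(E-E_*)/\ell$.

Finally, for a Poisson process $\{x_j\}$ of constant intensity $\Lambda_0$, let

$$
S(\zeta)=\lim_{L\to\infty}\sum_{|x_j|\le L}\frac1{x_j-\zeta}.
$$

By Theorem 4.1 of Ref. [16], this limit exists almost surely, is covariant under translations and satisfies $S(i\infty)=i\pi\Lambda_0$. Between consecutive poles it increases from $-\infty$ to $+\infty$. For $\Lambda_0=0$ we set $S=0$.

**Theorem 2.**

*(a) If $\delta\to\delta_0\in\mathbb R$, then $\nu_N$ converges weakly in probability to the probability measure $\nu$ given by*

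$$
\int\frac{d\nu(E)}{E-z}=\frac1{\delta_0-z-T(\omega(z))}, \tag{4}
$$

*with $\alpha$ evaluated at $\kappa_c$. This measure has a bounded density, mean $\delta_0$ and variance $2\alpha$. It is not Gaussian for any choice of the parameters.*

*(b) If $|\delta|\to\infty$ and $\Lambda\to\infty$, then $\nu_N^{\Gamma}$ converges weakly in probability to $dx/[\pi(1+x^2)]$.*

*(c) If $\Lambda\to\Lambda_0<\infty$, then $\nu_N^{g}$ converges in law to the pure point probability measure with Stieltjes transform $-1/(\zeta+S(\zeta))$. Moreover, $I_N$ converges in law to the sum of its squared weights.*

The motion follows from Eqs. (2) and (3). In case (a), for bounded $t$,

$$
\frac{\Xi(t)}{\Xi(0)}=\operatorname{Re}\Big[e^{i\Omega(0)t}\int e^{i\gamma tE}d\nu(E)\Big]+o_P(1).
$$

The carrier frequency grows like $\sqrt N$, while the envelope does not depend on $N$. This accounts for the $N$–independent decay time seen in Ref. [5]. In case (b), for $t\ge0$ with $\Gamma t$ bounded,

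$$
\frac{\Xi(t)}{\Xi(0)}=e^{-\gamma\Gamma t}\cos(\Omega(E_*)t)+o_P(1).
$$

### C. Dependence on the Particle Number

**Theorem 3.** *Let $|\delta|/\sqrt{\log N}\to a$.*

*(a) If $0\le a<1$, then $\log I_N/\log N\to-(1-a^2)$ in probability.*

*(b) If $1<a<\sqrt2$, one eigenvalue of $B$ carries the weight $1-o_P(1)$, although $N^{1-a^2/2+o_P(1)}$ eigenvalues lie beyond it. For every $\varepsilon>0$, with probability tending to one, it has neighbors on both sides within the distance $N^{-1+a^2/2+\varepsilon}$.*

For $a<1$, the excitation is thus shared by $N^{1-a^2+o(1)}$ modes and lives for a time $N^{a^2/2+o(1)}$. For $1<a<\sqrt2$, it persists inside a dense part of the spectrum. Isolation is therefore not necessary for the absence of spreading.

## IV. Collective Mode and Background

In Sec. IV A we split off a GOE matrix that is independent of all other terms. We remove it in Sec. IV B and evaluate what remains in Sec. IV C.

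### A. Decoupling

Write $Y=(\alpha-1)X+\beta Y'$ with an independent GOE matrix $Y'$, and let $P=1-ee^T$. By orthogonal invariance, $W=PYP/\sqrt N$ is a GOE matrix on $e^\perp$, with off–diagonal variance $1/N$, that is independent of $Xe$ and $Y'e$. A decoupling of this kind is used for Gaussian Laplacians in Refs. [10,11].

The vector $Xe$ has covariance $1+ee^T$. We may therefore write $Xe=\xi+\chi e$ and $PY'e=P\xi'$, where $\chi$ and all components of $\xi,\xi'$ are independent standard Gaussians. Since $\operatorname{diag}(Xe)e=Xe/\sqrt N$, Eq. (1) takes on $\mathbb Re\oplus e^\perp$ the form

$$
B-\frac{\chi}{\sqrt N}=\begin{pmatrix}\delta_N&u^T\\u&M\end{pmatrix},\qquad
u=\frac{P(\alpha\xi+\beta\xi')}{\sqrt N},\qquad M=M_0+W .
$$

Here $M_0=P\operatorname{diag}(\xi)P$ acts on $e^\perp$, and $\delta_N=\delta+O_P(N^{-1/2})$. We drop the shift $\chi/\sqrt N$. It leaves the weights unchanged and is negligible on every scale in the theorems. The Schur complement formula then gives

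$$
F_N(z)=\int\frac{d\nu_N(E)}{E-z}=\frac1{\delta_N-z-\Sigma(z)},\qquad \Sigma(z)=u^T(M-z)^{-1}u. \tag{5}
$$

The spectra of $B$ and $M$ interlace, as do those of $\operatorname{diag}(\xi)$ and $M_0$. Given $\xi,\xi'$, the law of $M$ has a density. Its eigenvalues are thus almost surely simple, with no eigenvector orthogonal to $u$, so the spectrum of $B$ is simple too. By the symmetry $(X,Y)\to(-X,-Y)$, we may assume $\delta\ge0$.

### B. Removing the Random Matrix

The effect of $W$ is a shift of the spectral parameter. We prove this by the method of random characteristics of von Soosten and Warzel [17,18]. We need the error relative to the imaginary part, since the level density is very small at the threshold. Let $m_0(\omega)=N^{-1}\operatorname{Tr}(M_0-\omega)^{-1}$.

**Lemma.** *Fix $M_0$ and a real positive semidefinite matrix $Q\ne0$. Put $f_0(\omega)=\operatorname{Tr}Q(M_0-\omega)^{-1}$ and $f_1(z)=\operatorname{Tr}Q(M-z)^{-1}$. Suppose that $\omega$ and $z=\omega-m_0(\omega)$ have positive imaginary parts $\eta_0$ and $\eta$, and set*

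$$
\Psi=\frac{1+\log(\eta_0/\eta)}{\sqrt{N\eta\eta_0}} .
$$

*For $p\ge2$ and $0<h\le1$, with probability at least $1-(C_p\Psi/h)^p$,*

$$
|f_1(z')-f_0(\omega)|\le h\operatorname{Im}f_0(\omega)\qquad\text{whenever } |z'-z|\le h\eta/16 .
$$

*Proof.* We may assume $\Psi\le1$. Realize $W$ as the value at $t=1$ of a symmetric matrix Brownian motion $W_t$. Define $z_t$ by $z_0=\omega$ and $\dot z_t=-\mu_t$, where

$$
G_t=(M_0+W_t-z_t)^{-1},\qquad \mu_t=N^{-1}\operatorname{Tr}G_t .
$$

Since $dW\,G\,dW=(\mu_t+G/N)\,dt$, Itô's formula gives

$$
dG_t=-G_t\,dW_t\,G_t+N^{-1}G_t^3\,dt .
$$

Let $\phi_t=\operatorname{Tr}QG_t$, $\eta_t=\operatorname{Im}z_t$, $\hat z_t=\omega-tm_0(\omega)$ and $\hat\eta_t=\operatorname{Im}\hat z_t$. Let $\tau$ be the first time at which

$$
|z_t-\hat z_t|=h\eta/16\qquad\text{or}\qquad|\phi_t-\phi_0|=\tfrac h2\operatorname{Im}\phi_0 ,
$$

with $\tau=1$ if neither happens earlier. Up to $\tau$ we have $\eta_t\ge\hat\eta_t/2$.

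The quadratic variation of $\phi_t$, summed over real and imaginary parts, grows at the rate $(2/N)\|G_tQG_t\|_{\rm HS}^2$. As $\operatorname{Tr}QG_t^*G_t=\operatorname{Im}\phi_t/\eta_t$, this rate is at most $2(\operatorname{Im}\phi_t)^2/(N\eta_t^2)$. The drift is at most $\operatorname{Im}\phi_t/(N\eta_t^2)$ in modulus. Using $\int_0^1\hat\eta_t^{-2}dt=1/(\eta\eta_0)$ and the Burkholder–Davis–Gundy inequality, we obtain the $L^p$ bound

$$
\|\phi_\tau-\phi_0\|_p\le C_p\Psi\operatorname{Im}\phi_0 .
$$

For $\mu_t$, the two rates are at most $2\operatorname{Im}\mu_t/(N^2\eta_t^3)$ and $\operatorname{Im}\mu_t/(N\eta_t^2)$. Because $\operatorname{Im}\mu_t\,dt=-d\eta_t$, their integrals are at most $(N\eta_t)^{-2}$ and $(N\eta_t)^{-1}$. Hence $\|\mu_{t\wedge\tau}-\mu_0\|_p\le C_p/(N\hat\eta_t)$, and

$$
\|z_\tau-\hat z_\tau\|_p\le\frac{C_p}N\int_0^1\frac{dt}{\hat\eta_t}\le C_p\frac{1+\log(\eta_0/\eta)}{N\eta_0}\le C_p\Psi\eta .
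$$

By Markov's inequality, neither barrier is reached, except with probability $(C_p\Psi/h)^p$. In that case $|z'-z_1|\le h\eta/8$ and $\operatorname{Im}z_1\ge15\eta/16$. For real $x$ this implies

$$
\Big|\frac1{x-z'}-\frac1{x-z_1}\Big|\le\frac h6\operatorname{Im}\frac1{x-z_1}.
$$

Thus $|f_1(z')-\phi_1|\le(h/6)\operatorname{Im}\phi_1\le(h/4)\operatorname{Im}\phi_0$, and the claim follows. ∎

We always apply the Lemma conditionally on $\xi,\xi'$, so $Q$ and $\omega$ may depend on them.

### C. Diagonal Background

For $j=0,1,2$, the averages $N^{-1}\sum_i(\xi_i')^j/(\xi_i-\omega)$ have the means $s,0,s$. Denote their deviations from these means by $d_j$, and put $s_N=s+d_0$. Independence gives

$$
\mathbb E|d_j|^2\le\frac{3\theta}N,\qquad\theta=\int\frac{\varphi(x)\,dx}{|x-\omega|^2}=\frac{\operatorname{Im}s}{\operatorname{Im}\omega}. \tag{6}
$$

Let $R=(\operatorname{diag}(\xi)-\omega)^{-1}$. The resolvent of $M_0$, extended by zero on $e$, equals $R-Ree^TR/s_N$. Taking the trace, we find

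$$
m_0=s_N-\frac{s_N'}{Ns_N},\qquad |s_N'|\le\frac{\operatorname{Im}s_N}{\operatorname{Im}\omega}. \tag{7}
$$

This resolvent annihilates $e$. In $\Sigma_0(\omega)=u^T(M_0-\omega)^{-1}u$ we may therefore replace $u_i$ by $[\alpha(\xi_i-\omega)+\beta\xi_i']/\sqrt N$. The result is the identity

$$
\Sigma_0=T+\frac{\alpha^2d_0}{s\,s_N}-\frac{\beta d_1(2\alpha+\beta d_1)}{s_N}+\beta^2d_2+\frac1N\sum_i(\alpha^2\xi_i+2\alpha\beta\xi_i'). \tag{8}
$$

We also need some properties of $s$. From $s(\omega)=i\int_0^\infty e^{i\omega t-t^2/2}dt$ we get $|s|^2\le\pi/2$ and $s'=-1-\omega s$. Integration by parts gives the asymptotic series

$$
s\sim-\frac1\omega-\frac1{\omega^3}-\frac3{\omega^5}-\cdots,\qquad q\sim-\frac1\omega-\frac2{\omega^3}-\frac{10}{\omega^5}-\cdots, \tag{9}
$$

uniformly in the closed upper half plane. Consequently $s'=\omega^{-2}+O(|\omega|^{-4})$ and $q'=s'/s^2-1=O(|\omega|^{-2})$. Since $\operatorname{Im}s>0$ there, we also have $|s|\ge c/(1+|\omega|)$, and $T$ is bounded.

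Finally, $\operatorname{Im}q=\operatorname{Im}s/|s|^2-\operatorname{Im}\omega$. Hence $\operatorname{Im}q\ge(2/\pi)\operatorname{Im}s$ on the real axis, and by the maximum principle also above it. It follows that

$$
c\operatorname{Im}s\le\operatorname{Im}T\le C(1+|\omega|)^2\operatorname{Im}s. \tag{10}
$$

## V. Proofs

Sections V A to V C prove the three parts of Theorem 2, and Sec. V D proves Theorem 1. Theorem 3 is treated in Secs. V E and V F.

### A. Finite Detuning

Fix $z\in\mathbb C_+$ and take $\omega=\omega(z)$. By Eqs. (6)–(8), $\omega-m_0(\omega)\to z$ and $\Sigma_0(\omega)\to T(\omega)$ in probability. The Lemma with $Q=uu^T$ gives $\Sigma(z)\to T(\omega)$. Thus $F_N(z)$ converges to the right side of Eq. (4). That function behaves like $-1/z$ at $i\infty$, so it is the Stieltjes transform of a probability measure, and weak convergence follows.

The denominator in Eq. (4) is $\delta_0-\Phi(\omega)$. On bounded sets of $\omega$, its modulus is bounded below by Eq. (10), and it diverges as $|\omega|\to\infty$. The transform is therefore bounded, and $\nu$ has a bounded density.

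Inserting Eq. (9) into $\omega=z+s(\omega)$ yields

$$
T(\omega(z))\sim-\frac{2\alpha}z-\frac{\alpha^2+4\alpha}{z^3}-\frac{10\alpha^2+18\alpha}{z^5}-\cdots .
$$

The moments of $\nu$ can now be read off from Eq. (4). The mean is $\delta_0$, the variance is $2\alpha$, and the third central moment is $-2\alpha\delta_0$. A Gaussian thus requires $\delta_0=0$. In that case the fourth and sixth moments are $5\alpha^2+4\alpha$ and $12\alpha^3+26\alpha^2+18\alpha$. The former has the Gaussian value $12\alpha^2$ only for $\alpha=4/7$, where the latter differs from $120\alpha^3$. This proves Theorem 2(a).

### B. Large Detuning

Let $\delta\to\infty$. By Eq. (9), $\Phi'=1+O(|\omega|^{-2})$ and $\operatorname{Re}\Phi(x)=x+(1-2\alpha)/x+O(x^{-3})$. Hence $x_*$ is well defined and equals $\delta+(2\alpha-1)/\delta+O(\delta^{-3})$. With $\operatorname{Im}s(x)=\pi\varphi(x)$ we obtain, up to factors $1+o(1)$,

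$$
\varphi(x_*)\simeq e^{1-2\alpha}\varphi(\delta),\qquad\Lambda\simeq Ng\varphi(x_*),\qquad\operatorname{Im}\Phi(x_*)\simeq\Gamma\simeq\pi\Lambda g. \tag{11}
$$

Take any bounded scale $\ell\ge c\max(g,\Gamma)$. Fix $\zeta\in\mathbb C_+$ and set $\omega=x_*+\ell\zeta$ and $z=E_*+\ell\zeta$. Then

$$
s(\omega)=\operatorname{Re}s(x_*)+i\pi\varphi(x_*)+(1+o(1))\frac{\ell\zeta}{\delta^2},\qquad
\Phi(\omega)=\delta+i\Gamma+\ell\zeta+o(\ell). \tag{12}
$$

In particular $\theta=O(\delta^{-2})$ and $\operatorname{Im}T(\omega)=O(\ell)$. Equation (6) gives $d_j=O_P(g/\delta^2)$, so that

$$
Z_N(\zeta):=Ngd_0=O_P(1).
$$

Both $s$ and $s_N$ equal $-(1+o_P(1))/\delta$, and $s_N'=O_P(\delta^{-2})$. Using $Ng^2=\alpha^2\delta^2$ and $N^{-1/2}=o(g)$ in Eqs. (7) and (8), we find

$$
m_0=s+d_0+o_P(g/\delta^2),\qquad \Sigma_0=T+gZ_N+o_P(g). \tag{13}
$$

It follows that $\omega-m_0(\omega)=z+o_P(\ell)$ and $\Psi=O_P(1/\delta)$. For any admissible $Q$, the Lemma now yields

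$$
f_1(E_*+\ell\zeta)=f_0(\omega)+o_P(\operatorname{Im}f_0(\omega)). \tag{14}
$$

For $Q=uu^T$ the error is $o_P(\ell)$. Equation (5) becomes

$$
-\frac1{F_N(E_*+\ell\zeta)}=\ell\zeta+i\Gamma+gZ_N(\zeta)+o_P(\ell). \tag{15}
$$

If $\Lambda\to\infty$, then $g=o(\Gamma)$ and we choose $\ell=\Gamma$. The Stieltjes transform of $\nu_N^\Gamma$ tends to $-1/(\zeta+i)$, which proves Theorem 2(b).

### C. Critical Window

Let $\Lambda\to\Lambda_0<\infty$, which forces $\delta\to\infty$. We choose $\ell=g$, which is bounded because $\delta=O(\sqrt N)$. With $x_i=(\xi_i-x_*)/g$, the variable $Z_N$ is the centered version of $\sum_i(x_i-\zeta)^{-1}$. Since $\operatorname{Im}q(\omega)=(1+o(1))\pi\delta^2\varphi(x_*)+O(g/\delta^2)$, its variance is

$$
Ng^2(\theta-|s|^2)=Ng^2|s|^2\frac{\operatorname{Im}q}{\operatorname{Im}\omega}\longrightarrow\frac{\pi\Lambda_0}{\operatorname{Im}\zeta}=\Lambda_0\int\frac{dx}{|x-\zeta|^2}. \tag{16}
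$$

We claim that, jointly for finitely many $\zeta$,

$$
Z_N(\zeta)\to S(\zeta)-i\pi\Lambda_0\quad\text{in law}. \tag{17}
$$

For $\Lambda_0=0$ this is Eq. (16). For $\Lambda_0>0$ we have $\delta^2=O(\log N)$ and $g\delta\to0$. The intensity $Ng\varphi(x_*+gx)$ of the independent points $x_i$ then tends to $\Lambda_0$ locally uniformly, and they converge to a Poisson process.

Split $Z_N$ into the centered sums over $|x_i|\le L$ and $|x_i|>L$. The first converges in law to the centered Poisson sum over $[-L,L]$, and its variance tends to $\Lambda_0\int_{-L}^Ldx/|x-\zeta|^2$. Each point enters only one of the two sums. Their covariance thus has the modulus of $N$ times the product of the two single–term means. These means are $O(1/N)$ and $O(g/\delta)$, so the covariance tends to zero. By Eq. (16), the variance of the second sum tends to $\Lambda_0\int_{|x|>L}dx/|x-\zeta|^2$. Letting $L\to\infty$ proves Eq. (17).

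Weak convergence of $\nu_N^g$ alone would not determine $I_N$, because several eigenvalues might merge into one atom. To exclude this, we also use Eq. (14) with $Q=1$. As $Ng\operatorname{Im}m_0=O_P(1)$, Eqs. (11)–(15) and (17) give the joint limits in law

$$
gF_N(z)\to-\frac1{\zeta+S(\zeta)},\qquad
g\operatorname{Tr}(M-z)^{-1}-Ng\operatorname{Re}s(x_*)\to S(\zeta)+\alpha^2\zeta .
$$

Here we have passed to a subsequence on which $\alpha$ converges.

By Skorokhod's representation, we may take these limits to hold almost surely on a countable dense set of $\zeta$. For Herglotz functions, such convergence implies vague convergence of the representing measures. Real constants and linear terms do not contribute to these measures. Thus the rescaled eigenvalues of $M$ converge to the Poisson points, and $\nu_N^g$ converges to the measure in Theorem 2(c). That measure has total mass one, since $S(i\infty)$ is finite.

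Its atoms sit at the zeros of $U(x)=x+S(x)$ and have the weights $1/U'(x)$. Each atom has a closed neighborhood free of Poisson points and other atoms. For large $N$, this neighborhood contains no rescaled eigenvalue of $M$, and by interlacing at most one of $B$. Each limiting weight is therefore the limit of a single $w_n$. The limiting weights sum to one, so $I_N$ converges to the sum of their squares. This proves Theorem 2(c).

### D. Crossover Function

Put $I(v)=\sum_{U(x)=v}U'(x)^{-2}$. By translation invariance of the Poisson process, the law of $I(v)$ does not depend on $v$, and that of $(S(x),S'(x))$ does not depend on $x$. A change of variables gives

$$
\mathbb EI(0)=\mathbb E\int_0^1I(v)\,dv=\mathbb E\int\frac{\mathbf 1[0\le x+S(x)\le1]}{1+S'(x)}\,dx=\mathbb E\frac1{1+S'(0)} .
$$

For $S'(0)=\sum_jx_j^{-2}$, the Laplace functional of the Poisson process yields

$$
\mathbb Ee^{-tS'(0)}=\exp\Big[-\Lambda_0\int(1-e^{-t/x^2})\,dx\Big]=e^{-2\Lambda_0\sqrt{\pi t}} .
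$$

Hence

$$
\mathbb EI(0)=\int_0^\infty e^{-t-2\Lambda_0\sqrt{\pi t}}\,dt=\mathcal I(\Lambda_0).
$$

Every sequence of couplings has a subsequence covered by one of the cases of Theorem 2. In case (c), $\mathbb EI_N\to\mathcal I(\Lambda_0)$ because $0\le I_N\le1$. In cases (a) and (b), $\Lambda\to\infty$ and the limiting measure has no atoms, so $I_N\le\max_nw_n\to0$ in probability. This proves the first statement of Theorem 1. The two equivalences follow because $\Lambda^2$ is of the order $N(1+\delta^2)e^{-\delta^2}$, which decreases with $\delta^2$.

### E. Number of Participating Modes

We first bound $I_N$ from below. For $a=0$, the inequality $I_N\ge1/N$ suffices. For $0<a<1$, the interval $J=[E_*-\Gamma,E_*+\Gamma]$ has the weight $1/2+o_P(1)$ by Theorem 2(b). By interlacing and Eq. (14), the number of eigenvalues of $B$ in $J$ is at most

$$
1+2\Gamma\operatorname{Im}\operatorname{Tr}(M-E_*-i\Gamma)^{-1}=O_P(N\Gamma^2/\delta^2).
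$$

The Cauchy–Schwarz inequality gives $I_N\ge N^{-1+a^2-o_P(1)}$.

The upper bound requires estimates that are uniform in $\omega$. We write $f\prec f'$ if, for every $\varepsilon'>0$, the bound $|f|\le N^{\varepsilon'}f'$ holds throughout the stated domain with probability tending to one. On

$$
\mathcal D=\{|\omega|\le2\log N,\ \operatorname{Im}\omega\ge N^{-1/2}\},
$$

Rosenthal's inequality gives $\|d_j\|_p\le C_pN^{1/p}\sqrt{(1+\theta)/N}$. The functions $d_j$ and $\theta$ have Lipschitz constants $O_P(N^2)$ there. A union bound over a grid of mesh $N^{-3}$, with $p$ large, shows that $d_j\prec\sqrt{(1+\theta)/N}$ on $\mathcal D$.

Let $\mathcal D'$ be the part of $\mathcal D$ where $\operatorname{Im}m_0<\operatorname{Im}\omega$. Equation (7) gives $|m_0-s_N|\le N^{-1/2}$, so $\theta\le2+\sqrt N|d_0|$ on $\mathcal D'$. Hence $\theta\prec1$ there. Since $|s|\ge c/\log N$, Eq. (8) yields

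$$
m_0-s\prec N^{-1/2},\qquad\Sigma_0-T\prec N^{-1/2}\qquad\text{on }\mathcal D'. \tag{18}
$$

Fix $0<\varepsilon<1/4$. For each $x\in N^{-1}\mathbb Z$ with $|x|\le\log N$, let $z=x+i\eta$, let $\omega$ solve $\omega-m_0(\omega)=z$, and put $\eta_0=\operatorname{Im}\omega$. Then $|\omega-z|<1$, because $|m_0|^2\le\operatorname{Im}m_0/\eta_0<1$. By continuity, we can choose $\eta$ such that $N\eta\eta_0=N^{2\varepsilon}$. For large $N$ this gives

$$
N^{-1}\le\eta\le N^{\varepsilon-1/2}\le\eta_0\le2,\qquad\omega\in\mathcal D',\qquad\Psi=O(N^{-\varepsilon}\log N).
$$

All remaining statements of this subsection hold with probability tending to one. The Lemma with large $p$ shows that $|\Sigma(z)-\Sigma_0(\omega)|\le\frac12\operatorname{Im}\Sigma_0(\omega)$ at all grid points simultaneously. We combine this with Eqs. (10) and (18) and with $\operatorname{Im}m_0=\eta_0-\eta$, and obtain

$$
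c\,\eta_0\le\eta+\operatorname{Im}\Sigma(z)\le C\eta_0\log^2N,\qquad|\Sigma(z)|\le C_1 . \tag{19}
$$

Every eigenvalue $E_n$ lies within $1/N$ of a grid point $x$, since $\|B\|=O_P(\sqrt{\log N})$. At that point, Eqs. (5) and (19) give

$$
w_n\le2\eta\operatorname{Im}F_N(z)\le\frac{CN^{2\varepsilon-1}\log^2N}{|\delta_N-z-\Sigma(z)|^2}.
$$

If $|x-\delta|\ge C_1+2$, the denominator is at least one. Otherwise, we restrict the integral defining $\operatorname{Im}s(\omega)$ to the points within $\eta_0$ of $\operatorname{Re}\omega$. This gives

$$
\operatorname{Im}s(\omega)\ge\min_{|v-\delta|\le C_1+5}\varphi(v)=N^{-a^2/2+o(1)} .
$$

As $a<1$, this dominates the error in Eq. (18), so $\eta_0\ge\operatorname{Im}m_0\ge N^{-a^2/2-o(1)}$. By Eq. (19), the denominator is then at least $N^{-a^2-o(1)}$. In both cases,

$$
I_N\le\max_nw_n\le N^{-1+a^2+2\varepsilon+o(1)} .
$$

Since $\varepsilon$ is arbitrary, Theorem 3(a) follows.

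### F. Survival inside the Spectrum

Let $1<a<\sqrt2$. Then $\Lambda\to0$, and Sec. V C provides an eigenvalue $E_*+o_P(g)$ of weight $1-o_P(1)$. With probability tending to one, $\|W\|\le3$. By Weyl's inequality and the two interlacings, the number of larger eigenvalues lies between $\#\{\xi_i>\delta+4\}-2$ and $\#\{\xi_i>\delta-4\}+2$. Both binomial counts are $N^{1-a^2/2+o_P(1)}$.

Now take $\ell=\frac13N^{-1+a^2/2+\varepsilon}$, where we may assume $\varepsilon<1-a^2/2$. Then $\ell\gg g\gg\Gamma$, $\ell\delta\to0$ and $N\ell\varphi(x_*)\to\infty$. For each $j=\pm1,\pm2$, interlacing shows that $M_0$ has an eigenvalue $x_*+\ell(j+o_P(1))$. Let $Q$ project onto its eigenvector. Equation (14) gives

$$
\ell f_1(E_*+\ell\zeta)\to\frac1{j-\zeta},
$$

so $M$ has an eigenvalue $E_*+\ell(j+o_P(1))$. By interlacing, $B$ has an eigenvalue between those with $j=1,2$, and another between those with $j=-1,-2$. Both lie within $3\ell$ of the collective eigenvalue. This proves Theorem 3(b).

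## VI. Conclusions

We have explained the fine tuning observed by Freese, Gutkin and Guhr in the limit of many particles. Our first result is the exact onset of spreading. It occurs at a relative distance of order $\sqrt{\log N/N}$ from $\kappa_c$, and one explicit parameter $\Lambda$ fixes the mean long–time strength of the collective motion at every coupling.

Our second result is the decay law. Near resonance, the envelope is the Fourier transform of a non–Gaussian density that does not depend on $N$. Further out, the decay is exponential, and its time scale grows to the order $\sqrt{N/\log N}$ at the threshold.

Our third result corrects the criterion of isolation. The number of participating modes falls to order one while the collective frequency is still well inside the spectrum. What decides the outcome is $\Lambda$, the coupling $g$ to a single background mode measured in units of the local level spacing.

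The decoupling in Sec. IV A relies on Gaussian spring constants. Other distributions, and the quartic interaction also simulated in Ref. [5], are not covered by our proofs.
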